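\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Xb}{\overline{X}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Optimal Cusp Depth for Symmetric Differentials of Complex Hyperbolic Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xb=X\cup D$ be the smooth Mumford compactification of a noncompact ball quotient $X=\B/\Gamma$ of finite volume, and let $d$ be the uniform depth of its cusps. We prove that the cotangent bundle of $\Xb$ is ample modulo $D$ if $d\geq 6.08$. For arithmetic $\Gamma$ it suffices that $d>6$, and this bound is optimal in every dimension. For every $\Gamma$, the twisted bundle $T^*_{\Xb}(\log D)\langle-\kappa D\rangle$ is ample for $0<\kappa<d/12$, which is also optimal. If $n\geq 32$ and the parabolic elements of $\Gamma$ are unipotent, symmetric differentials vanishing at infinity exist whatever the size of the cusps.
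\end{abstract}

\section{Introduction}
Let $X=\B/\Gamma$, $n\geq2$, be the quotient of the complex unit ball by a torsion-free non-uniform lattice. Denote by $\Xb$ its Mumford compactification and by $D=\Xb-X$ the divisor at infinity. We assume throughout that $\Xb$ has no orbifold points, as happens when the parabolic elements of $\Gamma$ are unipotent. The negative curvature of $X$ need not survive on $\Xb$. Already in dimension one, the modular curve $X(N)$ is hyperbolic only for $N\geq 7$. Since the work of Nadel \cite{Nad} it has been understood that hyperbolicity away from $D$ returns once the cusps are large enough. We ask how large they have to be.

Let $\pi:\mathbb{P}T_{\Xb}\to\Xb$ be the bundle of tangent lines. The cotangent bundle $T^*_{\Xb}$ is {\bf ample modulo $D$} if, for some $\ell$, the sections of $\mathcal{O}(\ell)$ embed $\mathbb{P}T_{\Xb}-\pi^{-1}(D)$ in a projective space. It is {\bf semi-ample} if some $\mathcal{O}(\ell)$, $\ell>0$, has no base point. Wong \cite{Wong} proved ampleness modulo $D$ when the cusps have disjoint neighbourhoods of radius at least $r^*(n)$ and the injectivity radius of the complement is at least $d^*(n)$, for two unspecified constants. Cadorel \cite{Cad1} proved it for coverings which ramify to order at least $7$ at infinity.

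Later results are expressed through the {\bf uniform depth} $d$ of Bakker--Tsimerman \cite{BT}. It is recalled in Definition \ref{depth}; the largest common radius of disjoint cusp neighbourhoods is $e^{-2\pi/d}$. Put
\[
L:=\tfrac{1}{n+1}(K_{\Xb}+D).
\]
We use $\mathbb{Q}$-twisted bundles as in \cite[\S6.2]{Laz}, and all twists are rational.

\begin{theorem}[cf. Bakker--Tsimerman \cite{BT}, Memariansorkhabi \cite{Mem}]\label{known}
For $0<\kappa<d/4\pi$, both $L-\kappa D$ and $T^*_{\Xb}(\log D)\langle-\kappa D\rangle$ are ample. If $d>4\pi$, then $T^*_{\Xb}$ is semi-ample and ample modulo $D$.
\end{theorem}

The last assertion appears with the constant $2\pi$ in the thesis \cite{MemT}, and with $4\pi$ in the current version of \cite{Mem}. We go below both values, and for arithmetic lattices we find the exact threshold.

\begin{theorem}[Main Theorem]\label{main}
Let $X=\B/\Gamma$ be as above, with uniform depth $d$.
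\begin{enumerate}
\item If $d\geq 6.08$, then $T^*_{\Xb}\langle-\varepsilon D\rangle$ is ample for all small $\varepsilon>0$, and $T^*_{\Xb}$ is semi-ample and ample modulo $D$.
\item If $\Gamma$ is arithmetic, the same conclusions hold whenever $d>6$.
\item For every $n\geq2$ there is an arithmetic $\Gamma$ with $d=6$ for which $T^*_{\Xb}$ is not ample modulo $D$.
\end{enumerate}
\end{theorem}

Thus Wong's theorem holds in all dimensions with $r^*=0.356$ and no condition on the injectivity radius, and this statement becomes false with $r^*=0.350$. We do not settle the case of non-arithmetic lattices with $6<d<6.08$. Unlike the $L^2$-method of \cite{Wong}, our argument gives no bound for $\ell$.

\begin{corollary}\label{covers}
The cotangent bundle of the Mumford compactification is ample modulo infinity for:
\begin{enumerate}
\item every Picard modular variety of principal level $N\geq7$, $N\in\mathbb{Z}$;
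\item every finite \'etale covering of $X$ which ramifies to order at least $4$ along each component at infinity. Order at least $3$ suffices if $\Gamma$ is arithmetic with unipotent parabolic elements.
\end{enumerate}
The numbers $7$ and $3$ are optimal in every dimension.
\end{corollary}

For the first assertion of Theorem \ref{known} we obtain the best constant without assuming arithmeticity.

\begin{theorem}\label{slope}
The divisor $L-\frac{d}{12}D$ is nef. For $0<\kappa<d/12$, both $L-\kappa D$ and $T^*_{\Xb}(\log D)\langle-\kappa D\rangle$ are ample. If $d>6$, then $\Xb$ is Kobayashi hyperbolic modulo $D$, and every subvariety not contained in $D$ is of general type. The numbers $12$ and $6$ are optimal in every dimension.
\end{theorem}

If one only asks for the existence of symmetric differentials vanishing at infinity, the hypothesis on the size of the cusps can be dropped in large dimension.

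\begin{theorem}\label{big}
Suppose that $n\geq32$ and that the parabolic elements of $\Gamma$ are unipotent. Then $T^*_{\Xb}$ is big. In particular $H^0(\Xb,S^\ell T^*_{\Xb}\otimes\mathcal{O}(-D))\neq0$ for some $\ell>0$.
\end{theorem}

The proof of Theorem \ref{known} changes the canonical metric inside disjoint horoballs. On a totally geodesic curve such a horoball accounts for area $d$, whereas filling in a puncture costs $2\pi$. To go below $2\pi$ we also use the curvature in the gaps between the horoballs. The model is the passage from the $2\pi$-theorem on Dehn filling to the $6$-theorem of Agol \cite{Ag} and Lackenby \cite{La}, which reflects the bound $3/\pi$ for the density of horodisk packings \cite{Bor}. That bound cannot simply be applied on a holomorphic curve in $X$. Instead we construct explicit connections, depending on the two nearest cusps, whose curvature is nonnegative along every curve. They are not required to be Chern connections, and this freedom keeps the formulas elementary. Deep in a cusp we use a K\"ahler metric of the kind introduced by Hummel--Schroeder \cite{HS}; see also \cite{Sar}. The examples are modular curves, embedded as Memariansorkhabi--Yeung \cite{MY} do at level $3$. Theorem \ref{big} combines a volume estimate of Cadorel \cite{Cad2} with Blichfeldt's method \cite{Bl} from sphere packing.

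In \S\ref{mum} we describe the cusps and the examples. In \S\ref{metric} we collect the properties of the canonical metric that are needed. Theorems \ref{slope} and \ref{big} are proved in \S\ref{constr}. The Main Theorem and Corollary \ref{covers} are proved in \S\ref{amp}, which does not depend on \S\ref{constr}.

\section{The Mumford Compactification and the Depth of the Cusps}\label{mum}
We refer to \cite{AMRT,Mok,BT} for the construction of $\Xb$. By a cusp we mean a parabolic fixed point $b\in\partial\B$ of $\Gamma$, and $\Gamma_b$ is its stabilizer. Siegel coordinates at $b$ identify $\B$ with
\[
\{(z,w)\in\mathbb{C}\times\mathbb{C}^{n-1}\mid h_b:=\im z-|w|^2>0\}
\]
and send $b$ to $\infty$. The group $\Gamma_b$ preserves $h_b$ and acts on $w$ by Euclidean isometries. Its vertical translations are generated by one element $A_b:(z,w)\mapsto(z+\tau_b,w)$, with $\tau_b>0$. The function $h_b/\tau_b$ does not depend on the coordinates.

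\begin{definition}[cf. \cite{BT}]\label{depth}
The {\bf uniform depth} of $X$ is the largest $d$ for which the horoballs $\{h_b/\tau_b>1/d\}$, with $b$ running over all cusps, are pairwise disjoint.
\end{definition}

From now on the coordinates are scaled so that $\tau_b=d$ for every $b$, and we call $h_b$ the {\bf height} at $b$. The horoballs $\{h_b>1\}$ are disjoint. Hence, on a compact subset of $\B$, only finitely many heights exceed a given positive number. The functions $w$ and $q=e^{2\pi iz/d}$ are local coordinates on $\Xb$ along the component $T_b=\{q=0\}$ of $D$, and
\begin{equation}\label{hq}
h_b=-\frac{d}{4\pi}\log|q|^2-|w|^2 .
\end{equation}
The radius used in \cite{Wong} is $e^{-2\pi h_b/d}$. Each $T_b$ is a finite \'etale quotient of an abelian variety, and its conormal bundle is ample.

Given two cusps $b\neq c$, choose the coordinates at $b$ so that $c=(0,0)$. We call them {\bf adapted} to $(b,c)$; they are unique up to a unitary change of $w$. For a suitable $r=r_{bc}>0$, the coordinates at $c$ are $(-r^2/z,\,rw/z)$, so that
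\begin{equation}\label{two}
h_c=r^2h_b/|z|^2 .
\end{equation}
The maximum of $h_bh_c$ is $r^2$, attained along the geodesic from $b$ to $c$. By the definition of $d$, we have $\sup_{b\neq c}r_{bc}=1$.

\begin{lemma}\label{trace}
Represent each $A_b$ by a unipotent matrix in $SU(n,1)$, and put $N_{bc}=-\tr\big((A_b-1)(A_c-1)\big)$. Then $d^2=\inf_{b\neq c}N_{bc}$, and $d\geq2$. If $\Gamma$ is arithmetic, then $d^2\in\mathbb{Z}$. If in addition the parabolic elements are unipotent, then $d^2\geq5$.
\end{lemma}
\begin{proof}
In the homogeneous coordinates $(z,1,w)$ adapted to $(b,c)$, the matrices $A_b$ and $A_c$ fix the last $n-1$ entries and act on the first two by
\[
\begin{pmatrix}1&d\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-d/r^2&1\end{pmatrix}.
\]
So $N_{bc}=d^2/r^2$, which gives the formula for $d$. The product of the two blocks has trace $2-N_{bc}$. If $N_{bc}<4$, then $A_bA_c$ fixes a point of $\B$, which is impossible. This recovers the bound $d\geq 2$ of Parker \cite{Par}. If $N_{bc}=4$, then $A_bA_c$ is parabolic and not unipotent.

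A non-uniform arithmetic lattice preserves a $\mathbb{Z}$-lattice in the adjoint representation. Thus $|\tr\gamma|^2=1+\tr\operatorname{Ad}\gamma$ is an integer for $\gamma\in\Gamma$. Taking $\gamma=A_bA_c^{\pm1}$, we find $(n+1\mp N_{bc})^2\in\mathbb{Z}$. So $N_{bc}$ is both rational and an algebraic integer.
\end{proof}

Let $K$ be an imaginary quadratic field, and fix a Hermitian form of signature $(n,1)$ on $K^{n+1}$. For an integer $N\geq3$, let $\Gamma(N)\subset PU(n,1)$ be the image of the group of isometries in $GL_{n+1}(\mathcal{O}_K)$ which are congruent to $1$ modulo $N$. Then $X_N=\B/\Gamma(N)$ is a Picard modular variety of principal level $N$.

\begin{proposition}[cf. \cite{MY} for $N=3$]\label{ex}
The group $\Gamma(N)$ is torsion-free, its parabolic elements are unipotent, and $d\geq N$. Suppose that $K=\mathbb{Q}(i)$ and that the form is $|W|^2-\im(Z_1\bar Z_0)$ in coordinates $(Z_1,Z_0,W)$. Then $d=N$, and the half plane $\{w=0\}$ induces a nonconstant map $f:X(N)\to\Xb_N$ for which $f^*D$ is the reduced divisor of cusps.
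\end{proposition}
\begin{proof}
The eigenvalues of an elliptic or parabolic matrix in the group are algebraic integers all of whose conjugates have modulus $1$. So they are roots of unity. Being congruent to $1$ modulo $N\geq3$, they equal $1$. This proves the first two claims and shows that $A_b\equiv1 \pmod N$. Hence $N^2$ divides $N_{bc}$, and $d\geq N$.

In the special case, $SL_2(\mathbb{Z})$ acts on $(Z_1,Z_0)$ by isometries and normalizes $\Gamma(N)$. The elements $A_\infty$ and $A_0$ are $z\mapsto z+N$ and $z\mapsto z/(1-Nz)$, so $d=N$. The function $q=e^{2\pi iz/N}$ is a local parameter of $X(N)$ at $\infty$. Thus $f$ extends there and meets $D$ transversally. The other cusps are translates of $\infty$ under $SL_2(\mathbb{Z})$.
\end{proof}

\section{Heights and the Canonical Metric}\label{metric}
\subsection{Angles Between Cusps}
Fix a cusp $b$, and write $h=h_b$ and $\alpha=\alpha_b=\partial\log h_b$. The canonical metric $g$ is the Levi form of $-\log h$:
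\begin{equation}\label{g}
g=|\alpha|^2+\frac{|dw|^2}{h},\qquad \omega:=-\frac{i}{2\pi}\ddbar\log h .
\end{equation}
Norms and inner products refer to $g$. The covector $\alpha$ has length one and is dual to $2ih\,\partial/\partial z$. We write $v'$ for the orthogonal projection of a tangent vector $v$ to $\ker\alpha$, so that $|v'|^2=|dw(v)|^2/h$. Put
\[
h_*:=\sqrt3/2 .
\]

\begin{lemma}\label{angle}
Let $b,c,c'$ be distinct cusps. At every point of $\B$:
\begin{enumerate}
\item $|1-\langle\alpha_c,\alpha_b\rangle|^2\geq4h_bh_c$;
\item if $h_b\geq h_*$, then $\min(h_c,h_{c'})\leq h_b/(h_b^2+\frac14)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{two}), $\alpha_c=\alpha_b-dz/z$. Hence $|1-\langle\alpha_c,\alpha_b\rangle|^2=4h_b^2/|z|^2=4h_bh_c/r^2$, which proves (1).

Since $|1-\beta|^2\leq2-2\re\beta$ for $|\beta|\leq1$, the real angle $\gamma_{bc}$ between $\alpha_b$ and $\alpha_c$ satisfies $\cos\gamma_{bc}\leq1-2h_bh_c$. Write $h_b=\frac12\cot\theta$ with $0<\theta\leq\pi/6$, so that $h_b/(h_b^2+\frac14)=\sin2\theta$. If both $h_c$ and $h_{c'}$ exceed $\sin 2\theta$, then $\gamma_{bc},\gamma_{bc'}>\pi-2\theta$ and $\gamma_{cc'}>4\theta$. But the three angles between three unit vectors add up to at most $2\pi$.
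\end{proof}

\subsection{Curvature Along Curves}
Let $f:C\to\Xb$ be a nonconstant map from a smooth connected projective curve, with $C^\circ=f^{-1}(X)\neq\emptyset$. Let $s$ be a local coordinate on $C^\circ$, let $\xi=\partial f/\partial s$, and let $v$ be a nowhere zero local holomorphic section of $f^*T_X$. Put
\[
\Theta=\partial_s\partial_{\bar s}\log|v|^2,\qquad a=\alpha(\xi),\qquad A=\alpha(v)/|v|,\qquad \zeta=\nabla_\xi v .
\]
The quantities $\Theta$ and $|A|$ depend only on the line spanned by $v$. At a given point we may therefore assume $|v|=1$ and $\zeta\perp v$.

\begin{lemma}\label{curv}
At such a point, $|\alpha(\zeta)|\leq|v'||\zeta|$ and
\[
\Theta=|\xi|^2+|\langle v,\xi\rangle|^2+|\zeta|^2,\qquad
\partial_{\bar s}a=-|\xi|^2,\qquad
\partial_{\bar s}|A|^2=A\,\overline{\alpha(\zeta)}-\bar A\langle v',\xi'\rangle .
\]
\end{lemma}
\begin{proof}
The restriction of $\alpha$ to $v^\perp$ has norm $(1-|A|^2)^{1/2}=|v'|$. Take ball coordinates $y$ centred at the point, with $b=(1,0,\dots,0)$. Up to a constant, $\log h=\log(1-|y|^2)-\log|1-y_1|^2$. So
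\[
g_{j\bar k}=(1+|y|^2)\delta_{jk}+\bar y_jy_k+O(|y|^4),\qquad
\alpha=(1+y_1)dy_1-\textstyle\sum\bar y_jdy_j+O(|y|^2).
\]
This gives the first two formulas, together with $\partial_s\alpha(v)=aA+\alpha(\zeta)$ and $\partial_{\bar s}\alpha(v)=-\langle v,\xi\rangle$. The third follows because $\langle v,\xi\rangle=A\bar a+\langle v',\xi'\rangle$ and $\partial_{\bar s}|v|^2=0$.
\end{proof}

On the cusp neighbourhood $\{h_b>1\}$, the bundle $K_{\Xb}+D$ has a flat metric in which $dz\wedge dw_1\wedge\dots\wedge dw_{n-1}$ has length one. In particular $L|_D$ is numerically trivial.

\begin{lemma}[cf. \cite{Mum,Cad1,Mem}]\label{lognef}
We have $\deg f^*L=\int_{C^\circ}f^*\omega$. For a line subbundle $\mathcal{M}\subset f^*T_{\Xb}(-\log D)$ we have $-\deg\mathcal{M}=\frac{i}{2\pi}\int_{C^\circ}\Theta\,ds\wedge d\bar s$. Both $L$ and $T^*_{\Xb}(\log D)\langle-L\rangle$ are nef.
\end{lemma}
\begin{proof}
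The local weights that $g$ induces on $f^*L$ and $\mathcal{M}^*$ are $-\log h$ and $\log|v|^2$. They are subharmonic on $C^\circ$. By (\ref{hq}) and (\ref{g}) they are $O(\log\log|s|^{-1})$ at a puncture $s=0$, so they extend subharmonically with no mass there. This gives the two formulas. As $\Theta\geq|\xi|^2$, we get $-\deg\mathcal{M}\geq\deg f^*L\geq0$. For curves inside $D$, note that $T^*_{\Xb}(\log D)|_D$ is an extension of $\mathcal{O}_D$ by the flat unitary bundle $T^*_D$, and so is nef.
\end{proof}

We shall modify connections by $(1,0)$-forms $\sigma\,ds$ on $C^\circ$, using the identity
\begin{equation}\label{stokes}
d\im(\sigma\,ds)=\re(\partial_{\bar s}\sigma)\;i\,ds\wedge d\bar s .
\end{equation}
Call $\sigma$ {\bf piecewise smooth} if it is continuous and, locally, agrees at each point with one of finitely many smooth functions. It is then locally Lipschitz, so Stokes' theorem applies. Its derivative equals that of a smooth piece almost everywhere on the set where the two agree. Inequalities for $\partial_{\bar s}\sigma$ can therefore be checked piece by piece.

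\section{The Existence of Symmetric Differentials Vanishing at Infinity}\label{constr}
\subsection{The Optimal Order of Vanishing}
\begin{proposition}\label{twelve}
For every $f:C\to\Xb$ as above, $\deg f^*L\geq\frac{d}{12}\deg f^*D$.
\end{proposition}
\begin{proof}
For $y\geq h_*$ let
\[
\phi(y)=\frac1y+2\arctan 2y-\frac{2\pi}{3},\qquad\text{so that}\qquad\phi'(y)=-\frac{1}{4y^2(y^2+\frac14)} .
\]
This function decreases from $\phi(h_*)=1/h_*$ to $\phi(\infty)=\pi/3$. At a point of $\B$, number the cusps so that $h_1\geq h_2\geq\cdots$. Define a $(1,0)$-form $\Sigma$ by $\Sigma=0$ if $h_1\leq h_*$, and otherwise by $\Sigma=-\lambda_1\alpha_1-\lambda_2\alpha_2$, where
\[
y=\min\Big(h_1,\sqrt{h_1/h_2-\tfrac14}\Big),\qquad
\lambda_2=\frac12\Big(\frac{h_1}{y}-1\Big),\qquad
\lambda_1=h_1\phi(y)-1-\lambda_2 .
\]
If $h_1=h_*$, then $\lambda_1=\lambda_2=0$. If $h_1=h_2$, then $y=h_*$ and $\lambda_1=\lambda_2$. If $h_2=h_3$, then $y=h_1$ by Lemma \ref{angle}(2), so $\lambda_2=0$. Thus $\Sigma$ does not depend on how ties are broken. It is piecewise smooth and descends to $X$.

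Write $f^*\Sigma=\sigma\,ds$ and $a_j=\alpha_j(\xi)$. We claim that
\begin{equation}\label{scalar}
|\xi|^2+\re\partial_{\bar s}\sigma\geq0 .
\end{equation}
This is clear where $\Sigma=0$. Elsewhere, put $\partial_j=h_j\,\partial/\partial h_j$. By Lemma \ref{curv} the left side is
\begin{equation}\label{quad}
h_1\phi(y)|\xi|^2-\sum_{j,k=1}^2(\partial_k\lambda_j)\re(a_j\bar a_k).
\end{equation}
On the piece $y=h_1$ this equals $h_1\phi\,(|\xi|^2-|a_1|^2)-h_1^2\phi'\,|a_1|^2\geq0$. On the other piece, $\partial_1y=-\partial_2y=(y^2+\frac14)/2y$. With $Q=h_1(y^2+\frac14)/4y^3$ we obtain
\[
\partial_2\lambda_2=Q,\qquad
\partial_1\lambda_2=\frac{h_1}{2y}-Q,\qquad
\partial_2\lambda_1=\frac{h_1}{8y^3}-Q,\qquad
\partial_1\lambda_1=h_1\phi-Q .
\]
The two mixed derivatives add up to zero, so (\ref{quad}) equals
\[
(h_1\phi-Q)(|\xi|^2-|a_1|^2)+Q(|\xi|^2-|a_2|^2).
\]
Since $y\geq h_*$, we have $0<Q/h_1\leq1/(3y)<1<\phi$. This proves (\ref{scalar}).

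Near $D$, the inequality $h_1h_2\leq1$ gives $h_1^2-\frac14\leq y^2\leq h_1^2$. Hence $\Sigma+\frac\pi3\partial h_1$ is bounded with respect to $g$. By (\ref{hq}), $-\frac\pi3\partial h_1$ differs from $\frac d{12}\,dq/q$ by a form which is smooth across $D$. Moreover, the $g$-length of a small circle around a puncture of $C^\circ$ tends to zero with its radius. Integrating (\ref{scalar}) outside these circles and using (\ref{stokes}), we get in the limit
\[
0\leq\int_{C^\circ}f^*\omega-\frac d{12}\deg f^*D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
The restriction of $L-\frac d{12}D$ to $D$ is ample, so Proposition \ref{twelve} shows that this divisor is nef. Since $L-\kappa D$ is ample for small $\kappa>0$ by Theorem \ref{known}, it is ample for $0<\kappa<d/12$. Twisting the nef bundle of Lemma \ref{lognef} by $L-\kappa D$ shows that $T^*_{\Xb}(\log D)\langle-\kappa D\rangle$ is ample.

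Let $d>6$. We follow the method of \cite{Nad,Cad1}. Choose $\frac12<\kappa<\frac d{12}$ and $\frac1\kappa<\gamma<2$. For a suitable $\ell$ there are sections $s_j$ of $\ell L$ which vanish to order $\ell\kappa$ along $D$ and have no common zero on $X$. The function $\psi=(\sum|s_j|^2)^{1/\ell}$ satisfies $\frac i{2\pi}\ddbar\log\psi\geq-\omega$, and $\psi=O(h|q|^{2\kappa})$ near $D$. So $G=\psi^\gamma g$ extends continuously by zero to $T_{\Xb}|_D$. Along a holomorphic disk, Lemma \ref{curv} with $v=\xi$ gives
\[
\partial_s\partial_{\bar s}\log G(\xi)\geq(2-\gamma)|\xi|^2\geq\frac{2-\gamma}{\sup\psi^\gamma}\,G(\xi)
\]
wherever $G(\xi)>0$. By the Ahlfors--Schwarz lemma, the Kobayashi pseudodistance of $\Xb$ dominates a multiple of the $G$-distance. It therefore separates any two points that do not both lie in $D$.

Let $V$ be a resolution of a $p$-dimensional subvariety not contained in $D$, with $p\geq1$, on which $D$ pulls back to a divisor with normal crossing support. The form $\omega^p$ has at most logarithmic poles, so the volume form $\psi^\gamma\omega^p$ is bounded on $V$. By the Gauss equation, it defines on a Zariski open set a metric on $K_V$ with curvature at least $(p+1-\gamma)\omega>0$. The local weights are bounded above, so they extend plurisubharmonically to $V$. A line bundle whose curvature is a positive current, smooth and strictly positive on an open set, is big \cite{Bou}. Hence $V$ is of general type.

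For optimality, take $f:X(N)\to\Xb_N$ from Proposition \ref{ex}, and let $j$ be the degree of $X(N)\to X(1)$. On the half plane, $\omega$ is $1/4\pi$ times the hyperbolic area form. So $\deg f^*L=j/12$, while $\deg f^*D=j/N$. The line spanned by $\partial/\partial w_1$ along $f$ is parallel and orthogonal to $\xi$. By Lemmas \ref{curv} and \ref{lognef}, it gives a quotient of $f^*T^*_{\Xb}(\log D)$ of degree $j/12$. Both ampleness statements thus fail for $\kappa\geq N/12=d/12$. Finally, $X(6)$ is an elliptic curve.
\end{proof}

\subsection{The Case of Large Dimension}
\begin{proof}[Proof of Theorem \ref{big}]
Let $\delta=-(-D)^n>0$ be the total degree of the conormal bundle of $D$. When the parabolic elements are unipotent, the case $k=1$ of \cite[Theorem 1]{Cad2} states that
\begin{equation}\label{cad}
\operatorname{vol}(T^*_{\Xb})\geq\binom{2n}{n}L^n-\delta .
\end{equation}
Here $L^n=\int_X\omega^n$ by \cite{Mum,Cad1}. We bound this integral from below by means of overlapping horoballs.

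Put $\rho=1-\frac1{2n}$ and $F(h)=\log^+\big(2\sqrt\rho\,\min(h,1)\big)$. At a point of $\B$, let $b_1,\dots,b_N$ be the cusps with $F_j:=F(h_{b_j})>0$, and put $\beta_{jk}=\langle\alpha_{b_j},\alpha_{b_k}\rangle$. The matrix with entries $-\log(1-\rho\beta_{jk})=\sum_{l\geq1}\rho^l\beta_{jk}^l/l$ is positive semidefinite by Schur's product theorem. So $\sum_{j,k}\log|1-\rho\beta_{jk}|\leq0$. For $|\beta|\leq1$ we have
\[
|1-\rho\beta|^2-\rho|1-\beta|^2=(1-\rho)(1-\rho|\beta|^2)\geq0 .
\]
Lemma \ref{angle}(1) now gives $\log|1-\rho\beta_{jk}|\geq\frac12(F_j+F_k)$ for $j\neq k$. Hence $(N-1)\sum F_j\leq N\log2n$. As $F_j\leq\log2$, it follows that
\begin{equation}\label{blich}
\sum_bF(h_b)\leq\log4n .
\end{equation}

The conormal bundle of $T_b$ has Chern form $\frac{4\pi}d\cdot\frac i{2\pi}\ddbar|w|^2$. By (\ref{hq}) and (\ref{g}), for every $y>0$ the $\omega^n$-volumes of the sets $\{h_b>y\}/\Gamma_b$, one for each orbit of cusps, add up to $\delta\,(d/4\pi y)^n$. Integrating (\ref{blich}) over $X$ and unfolding, we get
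\[
L^n\log4n\geq\delta\Big(\frac d{4\pi}\Big)^n\int_0^\infty F(y)\frac{n\,dy}{y^{n+1}}
=\delta\Big(\frac d{4\pi}\Big)^n\,\frac{2^n\rho^{n/2}-1}{n}.
\]
We have $d\geq2$, $\rho^{n/2}\geq\frac34$ and $\binom{2n}n\geq4^n/\sqrt{\pi(n+1)}$. For $n\geq32$, the right side of (\ref{cad}) is therefore positive provided that
\[
0.74\,(4/\pi)^n>n\sqrt{\pi(n+1)}\,\log4n .
\]
At $n=32$ the left side exceeds $1680$ and the right side is below $1590$. Each further step in $n$ multiplies the left side by $4/\pi$ and the right side by less than $1.1$. So $T^*_{\Xb}$ is big, and the last assertion follows from Kodaira's lemma.
\end{proof}

\section{Ampleness Modulo Infinity}\label{amp}
Theorem \ref{slope} yields ampleness modulo $D$ only for $d>12$, because it twists all cotangent directions by $D$ when only the normal direction needs it. We now weight the correction by $|A|^2$, which measures how closely $v$ points toward the cusp.

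\subsection{The Basic Estimate}
In coordinates adapted to a pair of cusps $(b,c)$, put $h=h_b$, $x=\re z$ and $t=|w|^2$. Let $M=\mu+i\nu$ be a smooth complex function of $(x,t,h)$, and set
\[
m=hM-1,\qquad S=-\mu_h-\nu_x,\qquad R=t\,|M_t-iM_x|^2 ,
\]
where subscripts denote partial derivatives. Consider the conditions
\[
\begin{array}{ll}
(*_1):&\quad h\leq1.16,\qquad\re m\geq0,\qquad|m|^2\leq0.045,\qquad|M|^2\leq\frac43;\\[1mm]
(*_2):&\quad S\geq0.03+\frac43R .
\end{array}
\]

\begin{proposition}\label{basic}
In the notation of Lemma \ref{curv}, at every point where $(*_1)$ and $(*_2)$ hold we have
\[
\mathcal{T}:=\Theta-2\re\partial_{\bar s}\big(m\,|A|^2a\big)\geq0 .
\]
\end{proposition}
\begin{proof}
The function $z=x+i(h+t)$ is holomorphic, so $\bar\partial x=-i(\bar\partial h+\bar\partial t)$. Hence
\[
\partial_{\bar s}m=(1+m)\bar a+h^2(M_h-iM_x)\bar a+h(M_t-iM_x)\,\partial_{\bar s}t .
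\]
Here $\re(M_h-iM_x)=-S$. Since $|\partial_{\bar s}t|\leq\sqrt{th}\,|\xi'|$, the last term has modulus at most $B|\xi'|$, where $B=\sqrt{h^3R}$. With Lemma \ref{curv} this gives
\begin{align*}
-2\re\partial_{\bar s}(m|A|^2a)\geq{}&|A|^2\big[(2h^2S-2)|a|^2-2B|a||\xi'|+2(\re m)|\xi'|^2\big]\\
&+2\re\big(ma\bar A\langle v',\xi'\rangle\big)-2|m||a||v'||\zeta| .
\end{align*}
On the other hand, since $|A|^2+|v'|^2=1$,
\begin{align*}
\Theta={}&2|A|^2|a|^2+|A|^2|\xi'|^2+|a|^2|v'|^2+2\re\big(a\bar A\langle v',\xi'\rangle\big)\\
&+|v'|^2|\xi'|^2+|\langle v',\xi'\rangle|^2+|\zeta|^2 .
\end{align*}
Put $P=|1+m|=h|M|$ and $e=|m|^2$, so that $1+2\re m=P^2-e$. Write $|\langle v',\xi'\rangle|=p|\xi'|$ with $0\leq p\leq|v'|$. We add the two displays and use $|\zeta|^2-2|m||a||v'||\zeta|\geq-e|a|^2|v'|^2$. The result is
\begin{align*}
\mathcal{T}\geq{}&|A|^2\big[2h^2S|a|^2-2B|a||\xi'|+(P^2-e)|\xi'|^2\big]\\
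&-2Pp|A||a||\xi'|+(1-e)p^2|a|^2+2p^2|\xi'|^2 .
\end{align*}
Split the first term of the second line into two parts:
\begin{align*}
1.4\,Pp|A||a||\xi'|&\leq(1-e)p^2|a|^2+\frac{0.49}{1-e}P^2|A|^2|\xi'|^2,\\
0.6\,Pp|A||a||\xi'|&\leq2p^2|\xi'|^2+0.045\,P^2|A|^2|a|^2 .
\end{align*}
By $(*_1)$ we have $P\geq1$, $0.045P^2\leq0.06h^2$, and
\[
P^2\Big(1-\frac{0.49}{1-e}\Big)-e\geq1-\frac{0.49}{0.955}-0.045>0.44 .
\]
Therefore
\[
\mathcal{T}\geq|A|^2\big[2h^2(S-0.03)|a|^2-2B|a||\xi'|+0.44|\xi'|^2\big].
\]
The bracket is nonnegative when $0.88(S-0.03)\geq hR$. This follows from $(*_2)$, because $0.88\cdot\frac43>1.16$.
\end{proof}

\subsection{The Construction of the Weight}
The choice $M=1/h$ leaves the canonical connection unchanged. Our aim is to pass from it to the constant $1.035$, inside the region where $b$ is the highest cusp.

Fix $b$. For each cusp $c\neq b$, use the adapted coordinates and $r=r_{bc}\leq1$ to define
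\[
u=r^2-x^2-(h_*+t)^2,\qquad U_c=\{u>0\}.
\]
The functions $x$ and $t$ are constant along the geodesics ending at $b$. By (\ref{two}), $U_c$ is the union of those geodesics on which the point with $h_b=h_*$ has $h_c>h_*$. So the sets $U_c$ form a locally finite family, and they are pairwise disjoint by Lemma \ref{angle}(2). Put
\[
\eta=\sqrt{r^2-x^2}-t,\qquad\nu_0=-xu\qquad\text{on }U_c,
\]
and $\eta=h_*$, $\nu_0=0$ outside $\bigcup U_c$. Both functions are piecewise smooth, and $h_*\leq\eta\leq1$.

At a point with $h_b>\eta$ we have $|z|>r_{bc}$ in the coordinates adapted to any $(b,c)$. That is, $h_b>h_c$ for all $c\neq b$. Consequently the regions $\{h_b>\eta\}$ belonging to different cusps $b$ are disjoint. Define
\[
M=\begin{cases}
\dfrac1\eta-\Big(\dfrac1\eta-0.48(1+\eta)\Big)(h-\eta),&\eta\leq h\leq1,\\[3mm]
\chi\,\big(1+0.48(1-\eta^2)\big)+1.035\,(1-\chi)+i\nu_0,&1<h\leq1.16,
\end{cases}
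\]
where $\chi=(1.16-h)/0.16$. The real part $\mu$ is continuous. It equals $1/h$ at $h=\eta$, it equals $1+0.48(1-\eta^2)$ at $h=1$, and it equals $1.035$ at $h=1.16$. The imaginary part compensates for the increase of $\mu$ above the middle of $U_c$ by its decrease above the edge.

\begin{proposition}\label{weight}
Each smooth piece of $M$ satisfies $(*_1)$ and $(*_2)$.
\end{proposition}
\begin{proof}
\emph{The lower layer $\eta\leq h\leq1$.} Here $M$ is real and affine in $h$, and
\[
S=\frac1\eta-0.48(1+\eta)\geq0.04+1.48(1-\eta).
\]
We have $M\geq1/h$ at both ends of the interval, hence throughout by convexity of $1/h$. Also $M\leq1/\eta\leq2/\sqrt3$. So $0\leq m<0.16$, and $(*_1)$ holds.

Outside $\bigcup U_c$ we have $R=0$. On $U_c$,
\begin{equation}\label{Deta}
\eta_t-i\eta_x=-1+\frac{ix}{\eta+t},\qquad
t\,|\eta_t-i\eta_x|^2=\frac{tr^2}{(\eta+t)^2}\leq1-\eta .
\end{equation}
The last inequality holds because $t\leq1-\eta$ and $t/(\eta+t)^2$ increases for $t\leq\eta$. The derivative $-\partial M/\partial\eta$ is affine in $h$. Its value at $h=1$ is $0.96\eta$, and its value at $h=\eta$ is
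\[
\frac{1-\eta}{\eta^2}+0.48(1+\eta)\leq0.96+0.854(1-\eta)<1.075,
\]
since $\eta^2\geq\frac34$ and $1-\eta<0.134$. Hence $\frac43R\leq1.55(1-\eta)$. As $0.07(1-\eta)<0.01$, condition $(*_2)$ follows.

\emph{The upper layer $1<h\leq1.16$.} Here $1\leq\mu\leq1.12\chi+1.035(1-\chi)$. The product of this upper bound with $h$ increases on $[1,1.16]$, so $0\leq\re m\leq0.2006$. On $U_c$,
\begin{equation}\label{ux}
u+x^2=r^2-(h_*+t)^2\leq\tfrac14-\sqrt3\,t .
\end{equation}
Thus $|x|\leq\frac12$ and $|\nu|\leq|x|(\frac14-x^2)<0.05$. It follows that $|m|^2\leq0.2006^2+0.058^2<0.045$ and $|M|^2\leq1.12^2+0.05^2<\frac43$. This proves $(*_1)$.

We have $-\mu_h=3(1-\eta^2)-\frac7{32}$. Outside $\bigcup U_c$ this gives $S=\frac{17}{32}$, while $R=0$. On $U_c$ we have $\nu_x=2x^2-u$ and $u=(\eta+t)^2-(h_*+t)^2\geq\eta^2-\frac34$. Using (\ref{ux}),
\[
S\geq3(\tfrac14-u)-\tfrac7{32}+u-2x^2=\tfrac{17}{32}-2(u+x^2)\geq\tfrac1{32}+2\sqrt3\,t .
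\]
By (\ref{Deta}),
\[
M_t-iM_x=\big(0.96\chi\eta+2x^2-u\big)+ix\Big(2(h_*+t)-\frac{0.96\chi\eta}{\eta+t}\Big).
\]
The real part is at least $-\frac14$. Since $x^2\leq1-\eta^2$, it is at most $0.96\eta+2(1-\eta^2)\leq0.96h_*+\frac12<\frac43$. The imaginary part has modulus at most $2|x|(h_*+t)\leq2|x|\sqrt{1-x^2}\leq\sqrt3/2$. Therefore
\[
\tfrac43R\leq\tfrac43\big(\tfrac{16}9+\tfrac34\big)t=\tfrac{91}{27}\,t\leq2\sqrt3\,t .
\]
As $\frac1{32}>0.03$, this proves $(*_2)$.
\end{proof}

\begin{proof}[Proof of Main Theorem (Theorem \ref{main})]
Assume first that $d\geq6.08$. We close off the cusps, bound the degrees of line subbundles of $T_{\Xb}$, and then draw the conclusions.

\subsubsection*{The Metric Near Infinity}
Since $2\pi/d<1.035$, we can choose $0<\theta<1$ so close to $1$ that the number $k$ defined by
\[
1.16\,k-1=\theta\,(1.16\cdot1.035-1)
\]
satisfies $k\geq2\pi/d$. Let $c_0=e^{-2.32k}(1.16-\frac1{2k})>0$. In the horoball at $b$, consider the $\Gamma_b$-invariant metric
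\[
\tilde g=e^{-2kh}|\partial h|^2+\Big(\frac{e^{-2kh}}{2k}+c_0\Big)|dw|^2 .
\]
It is the Levi form of
\[
\frac{e^{-2kh}}{4k^2}+c_0|w|^2=\frac{|e^{ikz}|^2e^{2k|w|^2}}{4k^2}+c_0|w|^2 ,
\]
which is a convergent sum $\sum|F_j|^2$ with $F_j$ holomorphic. So $\tilde g=\sum|dF_j|^2$, and $\log\tilde g(v)$ is subharmonic for every holomorphic vector field $v$ along a curve. By (\ref{hq}) and $k\geq2\pi/d$, we have $e^{-2kh}=O(|q|^2)$. Hence $\tilde g$ is bounded on $T_{\Xb}$ near $D$.

We also have
\[
\frac{\tilde g(v)}{|v|^2}=h^2e^{-2kh}\,|A|^2+h\Big(\frac{e^{-2kh}}{2k}+c_0\Big)(1-|A|^2).
\]
At $h=1.16$ the two coefficients are equal. Their logarithmic derivatives with respect to $\log h$ are $2-2kh$ and $0$ there. Consequently
\begin{equation}\label{match}
\partial_s\log\frac{\tilde g(v)}{|v|^2}=-2(kh-1)|A|^2a=-2\theta(\re m)|A|^2a\qquad\text{at }h=1.16 .
\end{equation}

\subsubsection*{Degrees of Line Subbundles}
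Let $f:C\to\Xb$ be as in \S\ref{metric}, and let $\mathcal{M}\subset f^*T_{\Xb}$ be a line subbundle with local frame $v$. Lifting locally to $\B$, define a $(1,0)$-form $\sigma\,ds$ on $C^\circ$ by
\[
\sigma=\begin{cases}
-2\theta m|A|^2a&\text{where }\eta<h_b\leq1.16\text{ for some cusp }b,\\
\partial_s\log\big(\tilde g(v)/|v|^2\big)&\text{where }h_b>1.16\text{ for some cusp }b,\\
0&\text{elsewhere.}
\end{cases}
\]
The cusp $b$ is unique when it exists, and the construction is $\Gamma$-equivariant. So the form is well defined, and it does not depend on $v$.

With $m$ replaced by $\re m$, the function $\sigma$ would be piecewise smooth, by (\ref{match}) and because $m=0$ at $h=\eta$. The imaginary part of $m$ jumps across two horospheres. However, its contribution to $\im(\sigma\,ds)$ is
\[
-\theta\,\nu_0|A|^2\,d\hat h,\qquad\hat h=\min\big(\max(h,1),1.16\big).
\]
Both $\nu_0|A|^2$ and $\hat h$ are locally Lipschitz, so the exterior derivative of this contribution is the locally bounded form $-\theta\,d(\nu_0|A|^2)\wedge d\hat h$. Thus the jumps carry no mass, and the current $d\im(\sigma\,ds)$ on $C^\circ$ is computed almost everywhere by (\ref{stokes}).

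Now consider the local real $1$-forms
\[
\beta_v=\frac1{2\pi}\im\big(\partial\log|v|^2+\sigma\,ds\big).
\]
Near a puncture, $\beta_v=\frac1{2\pi}\im\partial\log\tilde g(v)$. The function $\log\tilde g(v)$ is subharmonic and bounded above, so it extends subharmonically. Hence $\beta_v$ is locally integrable on $C$, and $d\beta_v\geq0$ where $h_b>1.16$, punctures included. If $\|\cdot\|$ is a smooth metric on $\mathcal{M}$, then $\beta_v-\frac1{2\pi}\im\partial\log\|v\|^2$ is independent of $v$. So the $d\beta_v$ glue to a current of total mass $-\deg\mathcal{M}$.

Let $X_0\subset X$ be the compact set on which all heights are at most $1.16$. Over $X_0$ we have
\[
\Theta+\re\partial_{\bar s}\sigma\geq(1-\theta)\Theta\geq(1-\theta)|\xi|^2
\]
almost everywhere. Indeed, the left side is either $\Theta$ or $(1-\theta)\Theta+\theta\mathcal{T}$, and $\mathcal{T}\geq0$ by Propositions \ref{basic} and \ref{weight}. Therefore
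\[
-\deg\mathcal{M}\geq(1-\theta)\int_{f^{-1}(X_0)}f^*\omega .
\]
Since $L$ has a flat metric on each cusp neighbourhood $\{h_b>1\}$, its Chern class has a smooth representative supported in $X_0$. That form is bounded by a multiple of $\omega$. So there is a rational $\varepsilon_0>0$, independent of $f$ and $\mathcal{M}$, with
\[
-\deg\mathcal{M}\geq\varepsilon_0\deg f^*L .
\]
The same inequality holds for curves in $D$. There $L$ is numerically trivial, and $T^*_{\Xb}|_D$ is nef, being an extension of $T^*_D$ by the ample conormal bundle. We conclude that $T^*_{\Xb}\langle-\varepsilon_0L\rangle$ is nef.

\subsubsection*{Ampleness}
Twisting by the nef class $\varepsilon_0L$ shows that $T^*_{\Xb}$ is nef. Twisting by the ample class $\varepsilon_0(L-\kappa D)$, for small $\kappa>0$, shows that $T^*_{\Xb}\langle-\varepsilon_0\kappa D\rangle$ is ample. Write $H=\mathcal{O}(1)$ and $E=\pi^{-1}(D)$ on $\mathbb{P}T_{\Xb}$. Then $\ell_0H-E$ is ample for some integer $\ell_0$. For large $j$, the sections of $j\ell_0H$ that vanish on $jE$ embed the complement of $E$. So $T^*_{\Xb}$ is ample modulo $D$.

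\subsubsection*{Semi-Ampleness}
Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} provides a $j$ such that the sum of $j(\ell_0H-E)$ and any nef divisor has no higher cohomology. Hence, for $\ell\geq j\ell_0$, every section of $\ell H$ on $jE$ extends to $\mathbb{P}T_{\Xb}$. It remains to generate $\ell H$ along $E$ by symmetric differentials defined near $D$, for large and divisible $\ell$.

Suppose that $T_b$ is an abelian variety, with conormal bundle $\mathcal{N}^*$. The forms $dw_1,\dots,dw_{n-1}$ are defined near $T_b$, and they vanish simultaneously only in the direction $\partial/\partial q$. The bundle $W=T^*_{\Xb}(\log D)|_{T_b}$ is an extension of $\mathcal{O}$ by a trivial bundle. The kernel of the residue map $S^\ell W\otimes\mathcal{N}^{*\ell}\to\mathcal{N}^{*\ell}$ is thus an iterated extension of copies of $\mathcal{N}^{*\ell}$, and has no $H^1$. So every section $\varphi_0(w)q^\ell$ of $\mathcal{N}^{*\ell}$ lifts to a section
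\[
q^\ell\sum_{|I|\leq\ell}\varphi_I(w)\,dw^I\,(dq/q)^{\ell-|I|}.
\]
Since $\Gamma_b$ acts linearly on $q$, this expression defines a holomorphic symmetric differential near $T_b$. Its value on $\partial/\partial q$ is $\varphi_0(w)$. This suffices, because $\mathcal{N}^{*\ell}$ has no base point for $\ell\geq2$. In general, apply the argument on a finite \'etale Galois covering of the cusp neighbourhood, and multiply the Galois translates of a general section. This completes part (1).

\subsubsection*{Arithmetic Lattices and Optimality}
If $\Gamma$ is arithmetic and $d>6$, then Lemma \ref{trace} gives $d\geq\sqrt{37}>6.08$. So (2) follows from (1).

For (3), take the map $f:X(6)\to\Xb_6$ of Proposition \ref{ex}, for which $d=6$. The curve $X(6)$ has genus one, so the symmetric differentials of any fixed degree pull back to a space of dimension at most one. They cannot embed the curve of tangent directions of $f$, which is not contained in $E$.
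\end{proof}

\begin{proof}[Proof of Corollary \ref{covers}]
Part (1) and its optimality follow from Proposition \ref{ex} and the example above. In a covering which ramifies to order at least $e$ along each component at infinity, every $A_b$ is replaced by a power with exponent at least $e$. By Lemma \ref{trace}, the depth of the covering is at least $ed$. This is at least $8$ if $e\geq4$. It is at least $3\sqrt5>6.08$ if $e\geq3$ and $\Gamma$ is arithmetic with unipotent parabolic elements.

Finally, consider the covering $X_6\to X_3$ in the example of Proposition \ref{ex}. At a cusp $b$, the integral matrices on the ray $\mathbb{R}_{>0}(A_b-1)$ are the positive integer multiples of a single matrix $Y$. At level $N$ we have $A_b=1+NY$. So this covering ramifies to order $2$ along every component at infinity, and $T^*_{\Xb_6}$ is not ample modulo infinity.
\end{proof}

\end{document}
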